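\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cV}{{\mathcal V}}\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\cokr}{Coker}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\ands}{\quad\mbox{and}\quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[EAE and SC differ: a direct proof]{Equivalence after extension and Schur coupling differ on essentially incomparable Banach spaces: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


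\begin{abstract}
In 2019 ter Horst, Messerschmidt, Ran and Roelands determined which operators on essentially incomparable Banach spaces are equivalent after extension (EAE) and which are Schur coupled (SC). They deduced that EAE does not imply SC, answering a question of Bart and Tsekanovskii. We give a short, self-contained proof of their full theorem. Its main step, that EAE forces the operators to be Fredholm, is read off from the definition of EAE by means of one identity for two projections. Matricial coupling and the theory of inessential operators are not needed, and in the counterexample the parallelogram law takes the place of the Pitt-Rosenthal Theorem.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $\cX$ and $\cY$ are complex Banach spaces, $U\in\cB(\cX)$ and $V\in\cB(\cY)$. Operators are linear and bounded, $\cB(\cV,\cW)$ is the space of operators from $\cV$ to $\cW$, and $\cB(\cV)=\cB(\cV,\cV)$. The remaining terminology, and the textbook facts that we use, are collected at the end of this introduction.

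The relations \emph{equivalence after extension (EAE)}, \emph{matricial coupling (MC)} and \emph{Schur coupling (SC)} grew out of the coupling method for integral equations \cite{BGK84}. One has SC $\Rightarrow$ EAE $\Leftrightarrow$ MC \cite{BGK84,BT92a,BT92b,BT94}, and Bart and Tsekanovskii asked in \cite{BT94} whether the first arrow can be reversed. It can for Fredholm operators of index 0 \cite{BT92b}, for Hilbert space operators \cite{tHR13,T14} and for inessential operators \cite{tHMRRW18}. That it cannot in general was discovered by ter Horst, Messerschmidt, Ran and Roelands \cite[Theorem 2.1]{tHMRR19}. They showed that on essentially incomparable spaces EAE holds exactly for Fredholm operators with matching kernel and cokernel dimensions, whereas SC requires in addition that the index vanishes. Their result is Theorem \ref{T:main} below.

The proof in \cite{tHMRR19} draws on a number of earlier results. To show that EAE operators are Fredholm, it first passes from EAE to MC by \cite{BT92a}. It then removes the off-diagonal part of the coupling matrix, using that the inessential operators form an operator ideal and that inessential perturbations preserve the Fredholm property. The converse implications are quoted from \cite{BT92b}, the claim on one-sided extensions is adapted from \cite{tHMR15}, and the counterexample rests on the Pitt-Rosenthal Theorem. The later papers \cite{tHMR20,tHL24} carry the comparison of EAE and SC beyond essentially incomparable spaces, for operators assumed to be relatively regular or Fredholm. We know of no other proof of the full theorem.

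In Section \ref{S:main} we prove the theorem without quoting any of these results. The point is that the definition of EAE already exhibits $\cX$ and a copy of $\cY$ as complemented subspaces of a single space, in two ways. In the first, the kernel of $U$ lies in the intersection of the two subspaces. In the second, the range of the extension of $U$ contains the sum of their complements. If $P$ and $Q$ are the projections involved, the operator $I-PQ$ on $\cX$ controls both the intersection and the sum, and it is Fredholm by the definition of essential incomparability. This one observation shows that $U$ and $V$ are Fredholm and also excludes one-sided extensions.

The simplification lies chiefly in that step. The other steps are short forms of known arguments, written out in full; their sources, and the antecedents of the lemma on projections, are given in Remark \ref{R:credit}.

We turn to the definitions. Operators $T_1$ and $T_2$ are \emph{equivalent} if $T_1=ET_2F$ with $E$ and $F$ invertible. We call $U$ and $V$ \emph{EAE} if
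\begin{equation}\label{EAE}
U\oplus I_{\cX_0}=E\,(V\oplus I_{\cY_0})\,F
\end{equation}
for some Banach spaces $\cX_0$, $\cY_0$ and invertible operators $E\in\cB(\cY\oplus\cY_0,\cX\oplus\cX_0)$ and $F\in\cB(\cX\oplus\cX_0,\cY\oplus\cY_0)$. If one of $\cX_0$ and $\cY_0$ can be taken to be $\{0\}$, they are \emph{equivalent after one-sided extension (EAOE)}. They are \emph{SC} if $U=A-BD^{-1}C$ and $V=D-CA^{-1}B$, where $A\in\cB(\cX)$ and $D\in\cB(\cY)$ are invertible, $B\in\cB(\cY,\cX)$ and $C\in\cB(\cX,\cY)$. After the substitution $B=AS$, $C=DT$, this says that
\begin{equation}\label{SC}
U=A(I_\cX-ST)\ands V=D(I_\cY-TS)
\end{equation}
for some invertible $A$ and $D$ and some $S\in\cB(\cY,\cX)$ and $T\in\cB(\cX,\cY)$.

For $R\in\cB(\cV)$ we write $\cokr R$ for the vector space $\cV/\ran R$. The operator $R$ is \emph{Fredholm} if $\kr R$ and $\cokr R$ are finite dimensional, and then $\Ind R=\dim\kr R-\dim\cokr R$. We use three textbook facts; see, e.g., \cite[Chapter XI]{GGK90}. The kernel and range of a Fredholm operator are closed and complemented. The index is constant along a norm continuous path of Fredholm operators. Finally, for Example \ref{E:shifts} only, $I-K$ is Fredholm when $K$ is compact.

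The spaces $\cX$ and $\cY$ are \emph{essentially incomparable} if $I_\cX-ST$ is Fredholm for all $S\in\cB(\cY,\cX)$ and $T\in\cB(\cX,\cY)$. This is the definition of \cite{tHMRR19} with the term `inessential' spelled out. It is clearly unaffected when either space is replaced by an isomorphic copy.

\section{EAE and SC differ, by a direct argument}\label{S:main}

This section is devoted to the following theorem from \cite{tHMRR19}.

\begin{theorem}\label{T:main}
Suppose $\cX$ and $\cY$ are essentially incomparable. For all $U\in\cB(\cX)$ and $V\in\cB(\cY)$ the following hold.
\begin{itemize}
\item[(1)] If $\cX$ and $\cY$ are infinite dimensional, then $U$ and $V$ are not EAOE.
\item[(2)] $U$ and $V$ are SC exactly when both are Fredholm of index $0$ and their kernels have equal dimension.
\item[(3)] $U$ and $V$ are EAE exactly when both are Fredholm, their kernels have equal dimension and their cokernels have equal dimension.
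\end{itemize}
Moreover, there exist operators that are EAE and not SC.
\end{theorem}

The dimension assumption in (1) is tacit in \cite{tHMRR19}. It cannot be dropped: if either space is finite dimensional, then one of the two is isomorphic to a complemented subspace of the other, so that $I_\cX$ and $I_\cY$ are EAOE. The proof requires one lemma.

\begin{lemma}\label{L:proj}
Let $\cZ=\cX\oplus\cX_0=\cY\oplus\cY_0$ be decompositions of a Banach space into closed subspaces, with $\cX$ and $\cY$ essentially incomparable. Then $\cX\cap\cY$ has finite dimension and $\cX_0+\cY_0$ has finite codimension in $\cZ$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $P$ be the projection onto $\cX$ along $\cX_0$ and $Q$ the projection onto $\cY$ along $\cY_0$. By hypothesis $R=I_\cX-(P|_\cY)(Q|_\cX)$ is Fredholm, and
\[
Rx=(I-P)Qx+(I-Q)x\qquad (x\in\cX).
\]
Hence $\cX\cap\cY\subset\kr R$ and $\cX_0+\cY_0\supset\ran R\oplus\cX_0$.
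\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}]
\emph{Necessity in (3), and item (1).}
Assume \eqref{EAE}. Taking the kernel and the range of both sides gives, inside $\cZ=\cX\oplus\cX_0$,
\begin{equation}\label{key}
\begin{gathered}
\kr U=F^{-1}(\kr V)\subset\cX\cap F^{-1}\cY,\\
\ran U\oplus\cX_0=E(\ran V\oplus\cY_0)\supset\cX_0+E\cY_0.
\end{gathered}
\end{equation}
By the equalities, $U$ and $V$ have isomorphic kernels and isomorphic cokernels. Since
\[
\cZ=F^{-1}\cY\oplus F^{-1}\cY_0\ands \cZ=E\cY\oplus E\cY_0,
\]
Lemma \ref{L:proj} shows that $\cX\cap F^{-1}\cY$ has finite dimension and that $\cX_0+E\cY_0$ has finite codimension. So, by the inclusions in \eqref{key}, $U$ and $V$ are Fredholm. Moreover, the finite dimensional space $\cX\cap F^{-1}\cY$ equals $F^{-1}\cY$ if $\cX_0=\{0\}$ and equals $\cX$ if $\cY_0=\{0\}$. This proves (1).

\emph{Necessity in (2).}
Assume \eqref{SC}. The operators $I_\cX-tST$, $0\leq t\leq1$, are all Fredholm, so $U$ is Fredholm and $\Ind U=\Ind I_\cX=0$. The operators $T$ and $S$ intertwine $I_\cX-ST$ and $I_\cY-TS$, and therefore induce maps between their kernels and between their cokernels. These maps are mutually inverse, because $ST$ induces the identity on the kernel and the cokernel of $I_\cX-ST$, and $TS$ does so for $I_\cY-TS$. Hence $V$ has the same kernel and cokernel dimensions as $U$.

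\emph{Sufficiency in (3).}
Suppose both kernels have dimension $n<\infty$ and both cokernels have dimension $m<\infty$. Choose closed subspaces $\cX_1$ and $\cY_1$ with $\cX=\cX_1\oplus\kr U$ and $\cY=\cY_1\oplus\kr V$, and let $O:\BC^n\to\BC^m$ be the zero map. As $U$ maps $\cX_1$ isomorphically onto $\ran U$, it is equivalent to $I_{\cX_1}\oplus O$. Likewise $V$ is equivalent to $I_{\cY_1}\oplus O$. Thus $U\oplus I_{\cY_1}$ and $V\oplus I_{\cX_1}$ are both equivalent to $I_{\cX_1}\oplus I_{\cY_1}\oplus O$, and $U$ and $V$ are EAE.

\emph{Sufficiency in (2).}
Suppose in addition that $m=n$. Extend $U|_{\cX_1}$ to an invertible $A\in\cB(\cX)$ by mapping $\kr U$ bijectively onto a complement of $\ran U$. Extend $V|_{\cY_1}$ to an invertible $D\in\cB(\cY)$ in the same way. Let $T$ vanish on $\cX_1$, let $S$ vanish on $\cY_1$, and let them act as mutually inverse linear bijections between $\kr U$ and $\kr V$. Then $I_\cX-ST$ is the projection onto $\cX_1$ along $\kr U$, and $I_\cY-TS$ is the projection onto $\cY_1$ along $\kr V$. Hence \eqref{SC} holds.

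The last claim is established by the next example.
\end{proof}

\begin{example}\label{E:shifts}
Take $\cX=\ell^2$ and $\cY=c_0$. Let $S\in\cB(c_0,\ell^2)$ and $\varepsilon>0$. Choose $y$ in the unit ball of $c_0$, supported in some finite set $\{1,\ldots,N\}$, with $\|Sy\|^2\geq\|S\|^2-\varepsilon^2$. If $z$ is in the unit ball of $c_0$ and vanishes on this set, then $\|y\pm z\|\leq1$, so
\[
\|Sy\|^2+\|Sz\|^2=\tfrac12\bigl(\|S(y+z)\|^2+\|S(y-z)\|^2\bigr)\leq\|S\|^2 .
\]
Thus $\|Sz\|\leq\varepsilon$, that is, $\|S-S\Pi_N\|\leq\varepsilon$, where $\Pi_N$ is the projection onto the first $N$ coordinates. It follows that $S$ is compact, and so $I_\cX-ST$ is Fredholm for every $T\in\cB(\ell^2,c_0)$. Hence $\ell^2$ and $c_0$ are essentially incomparable.

The forward shifts $U$ on $\ell^2$ and $V$ on $c_0$ are injective, with one dimensional cokernels. They are EAE by item (3) and not SC by item (2).
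\end{example}

The last two sentences apply equally to the shifts on $\ell^p$ and $\ell^q$, $p\neq q$, which form the example in \cite{tHMRR19}, if one quotes the essential incomparability of those spaces.

\begin{remark}\label{R:credit}
Lemma \ref{L:proj} is elementary, and we claim only its application through \eqref{key}. The operator $I-PQ$ is a familiar tool for sums of complemented subspaces; see \cite{G94}, and \cite{F16} with the references there. The first half of the lemma is also the usual argument that essentially incomparable spaces have no infinite dimensional complemented subspace in common, cf.\ \cite[Remark 2.5]{tHL24}. That EAE preserves kernels and cokernels is \cite[Proposition 1]{BT92a}.

For the necessity in (2), the factorization \eqref{SC} is the one used in \cite{tHMRR19}. The homotopy is the standard way to compute the index of $I-ST$, and the comparison of $I-ST$ with $I-TS$ is classical, cf.\ \cite[Lemma 2.4]{tHL24}. The two sufficiency statements hold on arbitrary Banach spaces and are due to Bart and Tsekanovskii \cite[Theorems 3 and 4]{BT92b}; see also \cite{BGKR05}, and \cite[Lemma 5.3]{tHMR20} for a factorization of index 0 operators like the one above.

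The idea of using shifts is from \cite{tHMRR19}. The compactness in Example \ref{E:shifts} is a special case of Pitt's theorem, and perturbing an almost norming vector is the device of Delpech's proof \cite{D09} of that theorem.
\end{remark}

\end{document}
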